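\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Hp}{H_{\p}}
\newcommand{\nuG}{\nu_{G_{\p}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\subsect}[1]{\par\medskip\noindent\textbf{#1.} }

\title[The $L^2$ Approximation to Wiener Measure]{A Short Proof of Laetsch's $L^2$ Approximation to Wiener Measure, for Curvature of Any Sign}
\author{Claude}
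\date{Autonomous unpublished manuscript}
\keywords{Path integrals, piecewise geodesics, Wiener measure, Volterra operators}
\subjclass[2020]{28C20, 58D30, 58J65}

\begin{document}

\begin{abstract}
Laetsch proved that on a manifold of non-positive curvature the path integral built from the $L^2$ metric on piecewise geodesics converges to Wiener measure weighted by $\exp\{-\frac{2+\sqrt3}{20\sqrt3}\int_0^1\Scal(\sigma(s))\,ds\}$. We give a short proof. The density of the approximating measure with respect to a geodesic random walk is the factor by which $(I-K)^{-1}$, for an explicit Volterra operator $K$, distorts volume on the piecewise linear paths. Hadamard's inequality bounds this factor, and one trace gives its limit. The argument does not use the sign of the curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $d$ with a base point $o$, and its curvature tensor $R$ and the covariant derivative $\nabla R$ are bounded. We write $W(M)$ for the continuous paths $\sigma:[0,1]\to M$ with $\sigma(0)=o$, under the uniform topology. The Wiener measure $\nu$ is the law of the diffusion with generator $\frac12\Delta$ started at $o$. It is a probability measure on $W(M)$, because this diffusion does not explode when the Ricci curvature is bounded below \cite{Yau}.

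Following Andersson and Driver \cite{AD}, one can give a meaning to the formal path integral
\begin{equation}\label{eq.formal}
\frac1Z\int_{W(M)} f(\sigma)\exp\Big\{-\frac12\int_0^1|\sigma'(s)|^2ds\Big\}\,\mathcal D\sigma
\end{equation}
by replacing $\mathcal D\sigma$ with a Riemannian volume on a manifold of piecewise geodesics and then refining the partition. The limit depends on the metric placed on that manifold. Laetsch \cite{La} found the limit for the $L^2$ metric. Our aim is a much shorter proof of his theorem.

\section{Main Result}
Let $\p=\{0,1/n,\dots,1\}$ with $n\ge2$, and let $\Hp(M)$ be the manifold of paths in $W(M)$ which are geodesic between consecutive points of $\p$. Its tangent vectors at $\sigma$ are vector fields along $\sigma$. Put
\[
G_{\p}(X,Y)=\int_0^1 g(X(s),Y(s))\,ds,\qquad
d\nuG=\frac1{Z_{G_\p}}\,e^{-\frac12\int_0^1|\sigma'(s)|^2ds}\,d\mathrm{Vol}_{G_{\p}}.
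\]
As in \cite{La}, the constant $Z_{G_\p}$ depends only on $n$ and $d$ and is fixed by requiring total mass one when $M=\re^d$.\footnote{In the closed formula for $Z_{G_\p}$ in the arXiv version of \cite{La}, $2\pi\Delta_is$ should read $2\pi/\Delta_is$. The density used in the proofs there corresponds to the normalization stated here.} We abbreviate
\[
\tau=\frac{2+\sqrt3}{20\sqrt3},\qquad \cS(\sigma)=\int_0^1\Scal(\sigma(s))\,ds,
\]
where $\Scal$ is the scalar curvature.

\begin{thm}\label{thm.main}
For every bounded continuous $f:W(M)\to\re$,
\[
\lim_{n\to\infty}\int_{\Hp(M)}f\,d\nuG=\int_{W(M)}f\,e^{-\tau\cS}\,d\nu .
\]
\end{thm}

This is \cite[Theorem 2.1]{La} without the hypothesis of non-positive sectional curvature. (Completeness is implicit in \cite{La}, where Cartan's development is defined on all paths of finite energy.) By the Feynman--Kac formula, the Hamiltonian attached to this reading of Eq.~\eqref{eq.formal} is $-\frac12\Delta+\tau\Scal$.

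\subsect{Remarks}
For Riemann sum versions of the $H^1$ and $L^2$ metrics on a compact manifold, the limit has the same form with $0$ and $\frac16$ in place of $\tau$ \cite{AD}. See B\"ar and Pf\"affle \cite{BP} for a semigroup approach, and Wu \cite{Wu} for non-compact manifolds. Lim \cite{Lim} treats the $H^1$ metric itself, for which a Fredholm determinant appears. Ludewig \cite{Lu} surveys the subject. For $G_\p$, the only earlier proof we know is Laetsch's.

We keep the outline of \cite{AD,Lim,La}: take the density with respect to a geodesic random walk, bound its moments, and approximate its logarithm by a trace. The saving comes from the formula for the density. In \cite{La} it is the Gram determinant of a basis of piecewise Jacobi fields, each of which grows on one interval and returns to zero on the next. The return requires solving a boundary value problem, which is why non-positive curvature is assumed there, and the blocks of the Gram matrix then have to be estimated and expanded one by one. We borrow the idea of returning to zero on the next interval, but build it into the \emph{flat} kernel of an integral equation. This gives an operator $K$ which is linear in the curvature and determines the density (Proposition~\ref{prop.density}). We then have no need for the Jacobi matrices and their inverses, the spectral and Cholesky decompositions of the flat Gram matrix, or the It\^o--Gronwall moment estimate of \cite{La}. No result of \cite{La} is used. The one limit theorem we quote, as \cite{La} also does, is the convergence of the geodesic random walk to Brownian motion (Theorem~\ref{thm.AD}).

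\section{Background and Notation}
The letter $C$, and the constants implied by $O(\cdot)$, depend only on $d$ and the bounds on $R$ and $\nabla R$. Our sign convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We fix $\kappa$ with $|R(X,Y)Z|\le\kappa|X||Y||Z|$, and we view $\Ric$ as a bilinear form.

\subsect{Coordinates on $\Hp(M)$}
We stretch time to $[0,n]$ and put $J_i=[i-1,i]$. Fix an isometry $u(0):\re^d\to T_oM$. Each $\xi=(\xi_1,\dots,\xi_n)\in(\re^d)^n$ determines a piecewise geodesic $\gamma:[0,n]\to M$ by
\[
\gamma(0)=o,\qquad \gamma'(t)=u(t)\xi_i\quad(i-1<t<i),
\]
where $u(t)$ is the parallel translate of $u(0)$ along $\gamma$. Let $\sigma_\xi(s)=\gamma(ns)$. The map $\xi\mapsto\sigma_\xi$ is Cartan's development. It is a diffeomorphism of $(\re^d)^n$ onto $\Hp(M)$, and $\int_0^1|\sigma_\xi'|^2ds=n\sum_i|\xi_i|^2$.

In the frame $u$ the Jacobi equation along $\gamma$ reads $h''=Ah$, where
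\[
A(t)x=u(t)^{-1}R\big(\gamma'(t),u(t)x\big)\gamma'(t),\qquad x\in\re^d.
\]
Put $a_i=\kappa|\xi_i|^2$ and $r_i=\Ric\big(u(i-1)\xi_i,u(i-1)\xi_i\big)$. Since $\tr A=-\Ric(\gamma',\gamma')$ and $\nabla\Ric$ is bounded,
\begin{equation}\label{eq.A}
\|A(t)\|\le a_i,\qquad \tr A(t)=-r_i+O(|\xi_i|^3)\qquad(i-1<t<i).
\end{equation}

In probabilistic statements the $\xi_i$ are independent centered Gaussian vectors with covariance $I/n$, and $\|Y\|_2=(\E Y^2)^{1/2}$. By scaling,
\begin{equation}\label{eq.moments}
\big\|\,|\xi_i|^p\big\|_2\le Cn^{-p/2}\qquad(p=1,2,3,4).
\end{equation}
We write $\nu_n$ for the law of the geodesic random walk $\sigma_\xi$.

\subsect{Volumes}
Let $\cH=L^2([0,n];\re^d)$. For a finite family $(h_j)$ in $\cH$, let $\vol(h_j)$ be the square root of its Gram determinant. Hadamard's inequality says that $\vol(h_j)\le\prod_j\|h_j\|$. For an invertible operator $B$ on $\cH$ and a finite-dimensional subspace $F$ with basis $(h_j)$, the ratio
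\[
\Jac(B|F)=\vol(Bh_j)/\vol(h_j)
\]
is independent of the basis, and $\Jac(B'B|F)=\Jac(B'|BF)\Jac(B|F)$.

For $1\le i\le n$ let $\phi_i(s)=\max(0,1-|s-i|)$, $s\in[0,n]$, be the hat function at $i$, and let $e_1,\dots,e_d$ be the standard basis of $\re^d$. The functions $\phi_ie_\alpha$ are a basis of the space $V\subset\cH$ of continuous paths which start at $0$ and are affine on each $J_i$.

\section{Previous Results on the Geodesic Random Walk}

\begin{thm}[Andersson--Driver, Wu]\label{thm.AD}
The measures $\nu_n$ converge weakly to $\nu$ on $W(M)$.
\end{thm}

\begin{proof}
For compact $M$ this is \cite[Theorems 1.8 and 4.10]{AD}. The general case follows by localization, as in \cite{Wu}. A ball $B$ about $o$ is isometric to an open subset of a closed manifold $M'$: double a smooth compact domain containing $\overline B$ in its interior. The paths staying in $B$ form an open subset $W_B$ of both $W(M)$ and $W(M')$, on which $\nu_n$ and $\nu$ agree with their counterparts for $M'$. Hence $\liminf_n\nu_n(U)\ge\nu(U\cap W_B)$ for every open $U\subset W(M)$. Let $B$ increase to $M$ and apply the portmanteau theorem.
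\end{proof}

The passage from Ricci to scalar curvature also goes back to \cite{AD}. We need only its mean square form.

\begin{lem}\label{lem.ricci}
$\big\|\sum_ir_i-\cS(\sigma_\xi)\big\|_2\le Cn^{-1/2}$.
\end{lem}

\begin{proof}
The frame $u(i-1)$ depends only on $\xi_1,\dots,\xi_{i-1}$. So the variables $r_i-\frac1n\Scal(\gamma(i-1))$ are martingale differences of norm $O(1/n)$, and their sum has norm $O(n^{-1/2})$. Since $\Scal$ is Lipschitz, $\frac1n\sum_i\Scal(\gamma(i-1))$ differs from $\cS(\sigma_\xi)$ by at most $\frac Cn\sum_i|\xi_i|$, which has norm $O(n^{-1/2})$ by Eq.~\eqref{eq.moments}.
\end{proof}

\section{Setup: The Density as a Jacobian}
For $i-1<t\le i$ define a tent function of $s\in[0,n]$ by
\[
k_t(s)=\begin{cases}
s-t, & t\le s\le i,\\
(i-t)(i+1-s), & i\le s\le i+1,\\
0,&\text{otherwise}.
\end{cases}
\]
Then $0\le k_t\le\phi_i$, so the supremum and the $L^2$ norm of $k_t$ are at most $1$. Define an operator on $\cH$ by
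\[
(Kh)(s)=\int_0^nk_t(s)A(t)h(t)\,dt .
\]
Its kernel is bounded and vanishes for $s\le t$. Thus $K$ is a Volterra operator, and $T=(I-K)^{-1}=\sum_{m\ge0}K^m$ exists for every $\xi$.

\begin{prop}\label{prop.density}
The density of $\nuG$ with respect to $\nu_n$ at $\sigma_\xi$ is
\[
\rho_n(\xi)=\Jac(T|V).
\]
\end{prop}

\begin{proof}
Let $V_\xi$ be the space of continuous $h:[0,n]\to\re^d$ with $h(0)=0$ and $h''=Ah$ inside each $J_i$. The slopes $h'(0+),\dots,h'((n-1)+)$ are linear coordinates on $V_\xi$. Call a family $(h_{i\alpha})_{1\le i\le n,\,1\le\alpha\le d}$ in $V_\xi$ \emph{triangular} if
\[
h_{i\alpha}=0\ \text{ on }[0,i-1],\qquad h_{i\alpha}'((i-1)+)=e_\alpha .
\]
In the slope coordinates such a family has a triangular matrix with unit diagonal. Hence all triangular families have the same volume. We exhibit two of them.

The first consists of the coordinate fields $u^{-1}\partial\gamma/\partial\xi_i^\alpha$. They lie in $V_\xi$ because they come from variations through piecewise geodesics. They are triangular because varying $\xi_i$ leaves $\gamma|_{[0,i-1]}$ and $u(i-1)$ fixed, while $\gamma'((i-1)+)=u(i-1)\xi_i$.

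The second is $\big(T(\phi_ie_\alpha)\big)$. Indeed, for any $h\in\cH$ the function $Kh$ is continuous and vanishes at $0$, and for $s\in J_j$,
\begin{equation}\label{eq.K}
(Kh)(s)=\int_{j-1}^s(s-t)A(t)h(t)\,dt+(j-s)\,(Kh)(j-1).
\end{equation}
Take $h=T(\phi_ie_\alpha)$, so that $h=\phi_ie_\alpha+Kh$. Differentiating Eq.~\eqref{eq.K} twice shows that $h\in V_\xi$. Every $K^m(\phi_ie_\alpha)$ vanishes on $[0,i-1]$, hence so do $h$ and $Kh$. Eq.~\eqref{eq.K} with $j=i$ then gives $h'((i-1)+)=e_\alpha$.

After the change of time, $G_\p$ is $1/n$ times the inner product of $\cH$. Therefore, in the coordinates $\xi$,
\[
d\nuG=\frac{n^{-nd/2}\vol(\phi_ie_\alpha)}{Z_{G_\p}}\;\Jac(T|V)\;e^{-\frac n2\sum_i|\xi_i|^2}d\xi .
\]
When $M=\re^d$ we have $T=I$, so the choice of $Z_{G_\p}$ makes the first factor equal to the Gaussian constant $(n/2\pi)^{nd/2}$.
\end{proof}

\section{Properties of the Hat Functions}
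The constant $\tau$ comes from a computation which does not involve $M$. Let $\Pi$ be the orthogonal projection of $L^2[0,n]$ onto the span of $\phi_1,\dots,\phi_n$, and put
\[
w(t)=(\Pi k_t)(t),\qquad \tau_i=\int_{J_i}w(t)\,dt .
\]
To evaluate $\tau_i$ we invert the Gram matrix $L_{jl}=\langle\phi_j,\phi_l\rangle$ up to boundary terms. The form of this inverse is classical in the theory of the Franklin system; see \cite{Ci,Pa}.

\begin{lem}\label{lem.flat}
We have $|w|\le2$ and $\sum_{i=1}^n|\tau_i-\tau|\le C$.
\end{lem}

\begin{proof}
If $\ell$ is affine on $J_i$ with end values $x$ and $y$, then
\[
\int_{J_i}\ell^2=\tfrac13(x^2+xy+y^2)\ge\tfrac14\max(x^2,y^2).
\]
This gives both $|w(t)|\le2\|\Pi k_t\|\le2$ and $\|L^{-1}\|\le4$.

The matrix $L$ is tridiagonal. Its off-diagonal entries are $\frac16$ and its diagonal entries are $\frac23$, except that $L_{nn}=\frac13$. Let $q=2-\sqrt3$. The sequence $c_m=\sqrt3(-q)^{|m|}$ satisfies $\frac16c_{m-1}+\frac23c_m+\frac16c_{m+1}=\delta_{m0}$ for all $m\in\mathbb Z$. So $L$ maps the vector $(c_{j-l})_{j=1}^n$ to the $l$th unit vector, up to errors $O(q^l)$ in the first entry and $O(q^{n-l})$ in the last. Applying $L^{-1}$ gives
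\begin{equation}\label{eq.Linv}
(L^{-1})_{jl}=c_{j-l}+O(q^l+q^{n-l}).
\end{equation}

Now let $i\ge2$ and $t=i-1+\theta$ with $0<\theta\le1$. Then $k_t=(1-\theta)\phi_i-\beta_t$, where $\beta_t$ vanishes off $J_i$ and $\beta_t(i-1+\eta)=\min(\eta,\theta)-\eta\theta$ for $0\le\eta\le1$. Since $\Pi\phi_i=\phi_i$,
\[
w(t)=\theta(1-\theta)-\sum_{j,l\in\{i-1,i\}}(L^{-1})_{jl}\,\phi_j(t)\langle\phi_l,\beta_t\rangle .
\]
Here $\phi_i(t)=\theta$ and $\langle\phi_i,\beta_t\rangle=(\theta-\theta^3)/6$, and the same formulas hold for $\phi_{i-1}$ with $1-\theta$ in place of $\theta$. So the integral of $\phi_j(t)\langle\phi_l,\beta_t\rangle$ over $J_i$ is $\frac1{45}$ if $j=l$ and $\frac7{360}$ if $j\ne l$. By Eq.~\eqref{eq.Linv}, $\tau_i$ is within $O(q^i+q^{n-i})$ of
\[
\frac16-\frac{2c_0}{45}-\frac{7c_1}{180}
=\frac16-\frac{2\sqrt3}{45}-\frac{7(3-2\sqrt3)}{180}=\frac{3+2\sqrt3}{60}=\tau .
\]
These errors have a bounded sum, and $|\tau_1|\le2$.
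\end{proof}

\section{A Size Estimate for the Density}
We switch on the curvature one interval at a time. Each step changes volume in at most $2d$ directions.

\begin{prop}\label{prop.size}
For every $\xi$ we have $\rho_n\le\exp\{6d\sum_ia_i\}$. Consequently $\|\rho_n\|_2\le C$ for $n\ge48d\kappa$.
\end{prop}

\begin{proof}
Let $K_ih=K(1_{J_i}h)$. For $m\ge1$ the function $K_i^mh$ is supported in $[i-1,i+1]$, and its values are integrals over the simplex $t_1<\dots<t_m$ in $J_i^m$. By Eq.~\eqref{eq.A} these values have norm at most $a_i^m\|h\|/(m-1)!$. Hence $T_i=(I-K_i)^{-1}=\sum_{m\ge0}K_i^m$ satisfies
\[
\|T_i\|\le1+2a_ie^{a_i}\le e^{3a_i}.
\]
Since $K_jK_i=0$ for $j<i$, we have $I-K=(I-K_1)\cdots(I-K_n)$, that is, $T=T_n\cdots T_1$. With $V_0=V$ and $V_i=T_iV_{i-1}$,
\[
\rho_n=\prod_{i=1}^n\Jac(T_i|V_{i-1}).
\]
For $j<i$ and any $h$, the function $T_jh-h=K_jT_jh$ is affine on $J_i$. So all elements of $V_{i-1}$ are affine on $J_i$, and those which vanish on $J_i$ form a subspace of codimension at most $2d$. On this subspace $T_i$ is the identity. Extend an orthonormal basis of it to one of $V_{i-1}$. Hadamard's inequality then gives $\Jac(T_i|V_{i-1})\le(e^{3a_i})^{2d}$, which proves the first claim. For the second,
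\[
\E\rho_n^2\le\E\, e^{12d\kappa\sum_i|\xi_i|^2}=(1-24d\kappa/n)^{-nd/2}\le C.\qedhere
\]
\end{proof}

\section{The Proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition~\ref{prop.density},
\[
\Big|\int f\,d\nuG-\int fe^{-\tau\cS}\,d\nu_n\Big|\le\sup|f|\cdot\E\big|\rho_n-e^{-\tau\cS(\sigma_\xi)}\big| ,
\]
and the right side tends to zero by Proposition~\ref{prop.limit} below. The function $fe^{-\tau\cS}$ is bounded and continuous, so $\int fe^{-\tau\cS}d\nu_n\to\int fe^{-\tau\cS}d\nu$ by Theorem~\ref{thm.AD}.
\end{proof}

\subsect{The Limit of the Density}
Let $\epsi=\|K\|_{\HS}$ be the Hilbert--Schmidt norm of $K$. By Eq.~\eqref{eq.A},
\begin{equation}\label{eq.HS}
\epsi^2=\int_0^n\|k_t\|^2\,\|A(t)\|_{\HS}^2\,dt\le d\kappa^2\sum_i|\xi_i|^4 .
\end{equation}

\begin{lem}\label{lem.trace}
If $\epsi\le\frac1{10}$, then $\log\rho_n=\int_0^nw(t)\tr A(t)\,dt+O(\epsi^2)$.
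\end{lem}

\begin{proof}
Put $N=T-I$. Then $N=K+KN$, so $\|N\|_{\HS}\le2\epsi$. Let $(v_j)$ be an orthonormal basis of $V$. The Gram matrix of $(Tv_j)$ is $I+Q$, where
\[
Q_{jl}=\langle v_j,(N+N^*+N^*N)v_l\rangle,\qquad \|Q\|_{\HS}\le5\epsi\le\tfrac12 .
\]
Apply the inequality $|\log(1+x)-x|\le x^2$, valid for $|x|\le\frac12$, to the eigenvalues of the symmetric matrix $Q$. This gives $2\log\rho_n=\log\det(I+Q)=\tr Q+O(\epsi^2)$. Next,
\[
\tr Q=2\sum_j\langle v_j,Kv_j\rangle+2\sum_j\langle K^*v_j,Nv_j\rangle+\sum_j\|Nv_j\|^2,
\]
and the last two sums are $O(\epsi^2)$ by the Cauchy--Schwarz inequality. Finally, choose the basis $(v_j)$ to consist of the functions $\psi_me_\alpha$, where $(\psi_m)$ is an orthonormal basis of the range of $\Pi$. Then
\[
\sum_j\langle v_j,Kv_j\rangle=\int_0^n\sum_m\langle\psi_m,k_t\rangle\,\psi_m(t)\,\tr A(t)\,dt=\int_0^nw(t)\tr A(t)\,dt .\qedhere
\]
\end{proof}

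\begin{prop}\label{prop.limit}
For $n\ge48d\kappa$ we have $\E\big|\rho_n-e^{-\tau\cS(\sigma_\xi)}\big|\le Cn^{-1/2}$.
\end{prop}

\begin{proof}
Put $D=\log\rho_n+\tau\cS(\sigma_\xi)$ and
\[
Y=\sum_i\Big(|\xi_i|^4+|\xi_i|^3+|\tau_i-\tau|\,|\xi_i|^2\Big)+\Big|\sum_ir_i-\cS(\sigma_\xi)\Big| .
\]
By Eq.~\eqref{eq.moments} and Lemmas~\ref{lem.ricci} and~\ref{lem.flat}, $\|Y\|_2\le Cn^{-1/2}$. Eq.~\eqref{eq.A} and the bound $|w|\le2$ give
\[
\int_0^nw(t)\tr A(t)\,dt=-\sum_i\tau_ir_i+O\Big(\sum_i|\xi_i|^3\Big)=-\tau\cS(\sigma_\xi)+O(Y).
\]
If $\epsi\le\frac1{10}$, then $|D|\le CY$ by Lemma~\ref{lem.trace} and Eq.~\eqref{eq.HS}. Otherwise $1\le100\epsi^2\le CY$. So $\min(1,|D|)\le CY$ for every $\xi$. Since $|e^x-e^y|\le(e^x+e^y)\min(1,|x-y|)$ and $\cS$ is bounded, the Cauchy--Schwarz inequality and Proposition~\ref{prop.size} yield
\[
\E\big|\rho_n-e^{-\tau\cS(\sigma_\xi)}\big|\le C\big(\|\rho_n\|_2+1\big)\|Y\|_2\le Cn^{-1/2}.\qedhere
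\]
\end{proof}

\end{document}
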